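# A Horizon-Free Robustness Theorem for Imprecise Continuous-Time Markov Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rates of a continuous-time Markov chain are never known exactly. An imprecise continuous-time Markov chain therefore lets them vary within a given set, depending on time and history, and reports lower and upper expectations. We ask how far apart these can be. The usual estimates grow with the time horizon or with the ratio between the fastest and slowest time scales. We show that neither dependence is necessary.

Let a homogeneous chain have $n$ states, and change its rates by relative amounts of at most $\delta$, in any time- and history-dependent way. Then the distribution at any time changes by $O(n^{3/2}\delta\log n)$ in total variation. No ergodicity, reversibility or bound on the rates is assumed. The exponent $3/2$ is optimal, already for homogeneous perturbations. Transient distributions can therefore be more sensitive than stationary ones, for which the classical bound has order $n\delta$. We also treat functions of several time points, and obtain an approximation scheme for sets of homogeneous chains with a fixed number of uncertain rates.

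*Keywords:* Continuous-Time Markov Chain; Imprecise Probability; Perturbation Bound; Lower and Upper Expectation; Sensitivity Analysis

## 1 Introduction

Imprecise continuous-time Markov chains (ICTMCs) were introduced to find out which conclusions of a Markov model survive when its assumptions are relaxed [11, 16]. Krak, De Bock and Siebes [11] define an ICTMC as a set of stochastic processes whose dynamics are compatible with a set of rate matrices. They show how to compute lower and upper expectations when these processes are neither homogeneous nor Markovian. An inference is robust if the two numbers are close.

This leaves a basic question unanswered: *when must they be close?* One would hope that accurate rates give accurate conclusions. The standard estimates do not say so.

**Example 1.1.** A system has two components, which fail after years and are repaired within hours. It breaks down for good when both have failed. Suppose that the rates of this three-state chain are known up to a relative error $\delta$.

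The elementary bound on the error in the probability of a breakdown by time $t$ is $\delta t$ times the largest exit rate. This is vacuous long before a breakdown becomes likely. Bounds that exploit convergence to equilibrium replace $t$ by the relaxation time, which here is roughly the lifetime of the system. Theorem 3.1 bounds the error by $222\delta$, for all rates and all $t$. ◊

For stationary distributions it is classical that relative errors $\delta$ in the rates cause an error of only $O(n\delta)$, where $n$ is the number of states [13]. We prove the counterpart for transient distributions. Our contributions are the following.

1. We show that time- and history-dependent relative errors $\delta$ change all transient probabilities by $O(n^{3/2}\delta\log n)$, uniformly in the horizon and in the nominal rate matrix. For functions of $k$ time points the bound is $O(\sqrt{k}\,n^{3/2}\delta\log(kn))$.
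2. We construct homogeneous perturbations that cause an error of order $n^{3/2}\delta$. For one time point, the first bound is thus optimal up to the logarithm. In this worst-case sense, dropping homogeneity and the Markov property costs at most a logarithmic factor.
3. We show that the lower expectation over homogeneous chains with a fixed number of uncertain rates can be approximated on a grid whose size is polylogarithmic in the horizon.

Two cautionary remarks are in order. The errors must be relative, so a rate that is zero has to remain zero. Also, we have not optimised constants. The constant is moderate when the nominal rate matrix has real eigenvalues, but it is very large in the general case.

### 1.1 A Guide to the Paper

Section 2 fixes notation and Section 3 states the main results. The upper bound has two ingredients. Section 4 bounds sensitivity by the square root of the number of oscillations of the nominal expectations, and Section 5 bounds that number. Section 6 gives the computational application, Section 7 discusses earlier work, and Section 8 concludes. The proofs are in the appendices, arranged by section.

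## 2 Preliminaries

### 2.1 States, Functions and Rate Matrices

The state space $\mathcal X$ has $n\geq2$ elements. We write $\|\cdot\|$ for the maximum norm of a real or complex function and for the induced operator norm. For real $f$, we let $\|f\|_{\mathrm v}:=\max f-\min f$. All constants hidden in $O(\cdot)$ are absolute.

A *rate matrix* $Q$ has non-negative off-diagonal entries and zero row sums. We write $\mathbb E_Q$ for expectation in the homogeneous chain with transition matrices $e^{\tau Q}$. For a sequence $u$ of time points $0=t_0<t_1<\dots<t_k$, with $k\geq1$, we let $X_u:=(X_{t_0},\dots,X_{t_k})$.

### 2.2 Imprecise Continuous-Time Markov Chains

Let $\mathcal Q$ be a non-empty bounded set of rate matrices. Reference [11] associates with it three sets of well-behaved processes that are consistent with $\mathcal Q$:
$$\mathbb P^{\mathrm{WHM}}_{\mathcal Q}\subseteq\mathbb P^{\mathrm{WM}}_{\mathcal Q}\subseteq\mathbb P^{\mathrm W}_{\mathcal Q}.$$
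The first contains the homogeneous Markov chains, the second the Markov chains, and the third all such processes. Infima and suprema of expectations over these sets are denoted by $\underline{\mathbb E}$ and $\overline{\mathbb E}$, with the same indices.

We need two facts from [11]. First, with $[\underline Qg](x):=\inf_{Q'\in\mathcal Q}[Q'g](x)$, the limit
$$L_\tau:=\lim_{m\to\infty}\bigl(I+\tfrac{\tau}{m}\underline Q\bigr)^m \tag{1}$$
exists [11, Section 7]. Second, suppose that $\mathcal Q$ is convex and has *separately specified rows*, meaning that it is a product of sets of rows. Then [11, Corollary 9.2]
$$\underline{\mathbb E}^{\mathrm W}_{\mathcal Q}[f(X_u)\mid X_0]=L_{t_1-t_0}\cdots L_{t_k-t_{k-1}}f. \tag{2}$$
Each operator acts on the last remaining argument, with the others fixed, and its result is evaluated at the preceding state.

### 2.3 Relative Neighbourhoods

**Definition 2.1.** Let $Q$ be a rate matrix and let $\boldsymbol\delta=(\delta_x)_{x\in\mathcal X}$ be non-negative. The *relative neighbourhood* $\mathcal Q(Q,\boldsymbol\delta)$ consists of the rate matrices $Q'$ with
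$$|Q'(x,y)-Q(x,y)|\leq\delta_x\,Q(x,y)\quad\text{for all }x\neq y.$$
We call $Q$ the *nominal* rate matrix, and let $\|\boldsymbol\delta\|_1:=\sum_x\delta_x$.

This set is compact and convex, and has separately specified rows.

## 3 Robustness at Every Horizon

**Theorem 3.1.** There is an absolute constant $C$ with the following property. For every rate matrix $Q$, every $\boldsymbol\delta$, all time points $0=t_0<\dots<t_k$, every real function $f$ of $X_u$, every $P\in\mathbb P^{\mathrm W}_{\mathcal Q(Q,\boldsymbol\delta)}$ and every $x\in\mathcal X$,
$$\bigl|\mathbb E_P[f(X_u)\mid X_0=x]-\mathbb E_Q[f(X_u)\mid X_0=x]\bigr|\leq C\sqrt{kn}\,\log(kn)\,\|\boldsymbol\delta\|_1\|f\|_{\mathrm v}.$$
If all eigenvalues of $Q$ are real, then $C\log(kn)$ can be replaced by $64$.

The last case includes reversible, birth–death and acyclic chains. In terms of lower and upper expectations, the theorem reads as follows.

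**Corollary 3.2.** Suppose that $\sup_{Q'\in\mathcal Q}Q'(x,y)\leq(1+\delta)\inf_{Q'\in\mathcal Q}Q'(x,y)$ for all $x\neq y$. Then, for all $t>0$, $f\colon\mathcal X\to\mathbb R$ and $x\in\mathcal X$,
$$\overline{\mathbb E}^{\mathrm W}_{\mathcal Q}[f(X_t)\mid X_0=x]-\underline{\mathbb E}^{\mathrm W}_{\mathcal Q}[f(X_t)\mid X_0=x]\leq 2C\,n^{3/2}\log(n)\,\delta\,\|f\|_{\mathrm v}.$$

The three ICTMCs are nested. The same quantity therefore bounds the conservatism of using $\mathbb P^{\mathrm W}_{\mathcal Q}$ when the system is in fact a homogeneous Markov chain, a concern raised in [11, Section 1].

The power of $n$ cannot be reduced.

**Theorem 3.3.** There is an absolute constant $c>0$ with the following property. For all $n\geq2$ and $\delta\in(0,1]$ there are rate matrices $Q,Q'$, a time $t$, a state $x$ and an indicator function $f$ such that $Q\leq Q'\leq(1+\delta)Q$ off the diagonal and
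$$\bigl|[e^{tQ'}f](x)-[e^{tQ}f](x)\bigr|\geq c\min\{1,n^{3/2}\delta\}.$$

The construction composes two amplifiers. Half of the states form a trap whose mean exit time changes by a relative amount of order $n\delta$. The other half form a ring that acts as a clock. Laps through the ring and the trap accumulate this change, which gains a further factor $\sqrt n$.

The perturbation may be inhomogeneous, but the nominal chain may not.

**Example 3.1.** Take states $a,b,c$, start in $b$, and repeat three phases $R$ times.

1. Move from $b$ to $a$ with a very large integrated rate.
2. Move from $a$ to $b$ with integrated rate $\log R$.
3. Move from $a$ to $c$ with a very large integrated rate.

The probability of ending in $c$ is arbitrarily close to $1-(1-1/R)^R\geq1-1/e$. Multiplying the rate in the second phase by $1+\delta$ reduces it to at most $R^{-\delta}$, which tends to zero as $R$ grows. ◊

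Continuous time is essential too. A discrete-time chain that switches between two states with probability $1$ never forgets its phase, whereas one that switches with probability $1-\delta$ does.

## 4 From Oscillations to Sensitivity

The processes of [11] are coherent conditional probabilities, so we first pass to a setting in which martingale arguments apply. An *ordinary process with rates in $\mathcal Q$* is an adapted right-continuous jump process on a filtered probability space. Its jumps from $x$ to $y$ have intensity $\mathbb I_{\{X_{s-}=x\}}Q_s(x,y)$, where $(Q_s)$ is predictable and takes values in $\mathcal Q$.

**Lemma 4.1.** Let $\mathcal Q=\mathcal Q(Q,\boldsymbol\delta)$. Then $\underline{\mathbb E}^{\mathrm W}_{\mathcal Q}[f(X_u)\mid X_0=x]$ is a limit of expectations of $f(X_u)$ under ordinary processes that have rates in $\mathcal Q$ and start in $x$.

The *backtracking* of a smooth real function $\phi$ on an interval $I$ is
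$$\min\Bigl\{\int_I(\dot\phi)^+,\ \int_I(\dot\phi)^-\Bigr\}.$$
It vanishes exactly when $\phi$ is monotone on $I$.

**Definition 4.1.** A rate matrix $Q$ is *$(N,\beta)$-regular* if, for all $g\colon\mathcal X\to[0,1]$ and $z\in\mathcal X$, the half-line $[0,\infty)$ can be partitioned into at most $N$ intervals on which $\tau\mapsto[e^{\tau Q}g](z)$ has total backtracking at most $\beta$.

**Proposition 4.2.** Let $Q$ be $(N,\beta)$-regular, and let $X$ be an ordinary process that has rates in $\mathcal Q(Q,\boldsymbol\delta)$ and starts in $x$. Then
$$\bigl|\mathbb E[f(X_u)]-\mathbb E_Q[f(X_u)\mid X_0=x]\bigr|\leq64\bigl(\sqrt{kN}+k\beta\bigr)\|\boldsymbol\delta\|_1\|f\|_{\mathrm v}.$$

The idea is to follow the nominal forecast of $f$ along the perturbed path. Its drift is controlled by the relative errors times its total jump variation. While the process is in $z$, the forecast lies on a fixed curve. A bounded near-martingale can accumulate only about $\sqrt N$ of variation by jumping off a curve with $N$ monotone pieces.

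## 5 Time Scales and Oscillations

It remains to count oscillations. A single rotating mode can complete on the order of $n$ turns before it decays, and a chain can have on the order of $n$ separated time scales. This suggests $n^2$ oscillations. We show that the two effects draw on the same budget.

### 5.1 Characteristic Rates

For $B\subseteq\mathcal X$, let $w(B)$ be the principal minor of $-Q$ on $\mathcal X\setminus B$, with $w(\mathcal X):=1$. It is non-negative, and it is positive exactly when $B$ is reached almost surely from every state.

For each $j\in\{1,\dots,n\}$, fix a set $B^{(j)}$ that maximises $w$ among sets of size $j$. For $\sigma>0$, let $b(\sigma)$ be the largest $j$ that maximises $\sigma^jw(B^{(j)})$, and let $B_\sigma:=B^{(b(\sigma))}$. Since $w(\emptyset)=0$, the set $B_\sigma$ maximises $\sigma^{|B|}w(B)$ over all subsets of $\mathcal X$.

As a function of $\log\sigma$, the logarithm of this maximum is convex with right slope $b(\sigma)$. So $b$ is non-decreasing.

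**Definition 5.1.** The *characteristic rates* of $Q$ are the points at which $b$ jumps, each repeated according to the size of the jump. There are at most $n-1$ of them.

The set $B_\sigma$ is reached quickly, and movement between its elements is slow.

**Lemma 5.1.** Let $B=B_\sigma$. For $a\in B$, let $H_a(x)$ be the probability that the nominal chain, started in $x$, first meets $B$ in $a$.

1. From every state, the expected hitting time of $B$ is at most $n/\sigma$.
2. We have $\sum_{a\in B}H_a=1$, and $QH_a=0$ outside $B$. For $a\in B$, the numbers $[QH_{a'}](a)$ with $a'\neq a$ are non-negative, and their sum is $-[QH_a](a)\leq\sigma$.

### 5.2 A Local Resolvent Bound

Let $R(s):=(sI-Q)^{-1}$ and $A:=10^6$. Resonance at a given frequency is limited by the number of characteristic rates near that frequency.

**Proposition 5.2.** Let $\omega\neq0$ be real, and let $m(\omega)$ be the number of characteristic rates in $[\,|\omega|/A,\ An^3|\omega|\,]$. Then $i\omega$ is not an eigenvalue of $Q$, and
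$$\|R(i\omega)\|\leq\frac{10^4\,(m(\omega)+1)}{|\omega|}.$$

### 5.3 Counting Oscillations

Proposition 5.2 allows us to approximate the derivative of a nominal expectation on $[T,2T]$ by a polynomial. Its degree is governed by the number of characteristic rates near $1/T$. If there are none, Lemma 5.1 shows that the expectation hardly moves. Summing over dyadic $T$ gives the following result.

**Theorem 5.3.** For every $\nu\geq n$, every rate matrix on $n$ states is $(N,\beta)$-regular with $N=O(n\log^2\nu)$ and $\beta=O(1/\nu)$.

## 6 Lower Expectations for Sets of Homogeneous Chains

Reference [11, Section 6.3] considers exhaustive search over a grid of parameters as a way to compute $\underline{\mathbb E}^{\mathrm{WHM}}_{\mathcal Q}$. The elementary error bound asks for a number of grid points per parameter that is linear in the horizon. Theorem 3.1 makes it logarithmic.

**Corollary 6.1.** Suppose that $d\geq1$ off-diagonal entries of the matrices in $\mathcal Q$ range independently over closed subintervals of $[0,\lambda]$, and that the other off-diagonal entries are fixed. For $t>0$ and $\epsilon\in(0,1)$, there is an explicit grid $\mathcal G\subseteq\mathcal Q$ with
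$$O\Bigl(\frac{d\sqrt n\log n}{\epsilon}\,\log\Bigl(2+\frac{d\lambda t}{\epsilon}\Bigr)\Bigr)$$
values per uncertain entry such that, for all $f\colon\mathcal X\to[0,1]$ and $x\in\mathcal X$,
$$0\leq\min_{Q'\in\mathcal G}[e^{tQ'}f](x)-\underline{\mathbb E}^{\mathrm{WHM}}_{\mathcal Q}[f(X_t)\mid X_0=x]\leq\epsilon.$$

Here the intervals may be wide and may contain zero.

## 7 Relation to Previous Work

The model is due to Škulj [16] and to Krak, De Bock and Siebes [11]. Later work studied its limit behaviour [5] and improved its numerical treatment [7, 18]. Škulj [17] bounds the imprecision of discrete-time imprecise chains in terms of coefficients of ergodicity. Time-uniform perturbation bounds for precise chains, such as those of Mitrophanov [12] and of Erkurşun-Özcan and Mukhamedov [8], likewise depend on a rate of convergence. Those results allow absolute perturbations, for which such a dependence cannot be avoided. Xue and Ye [20] bound the entrywise relative error of a matrix exponential, with a factor that grows with the horizon.

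The closest results are those that depend only on $n$ and on the relative error. O'Cinneide [13] proved an $O(n\delta)$ bound for stationary distributions. Solan and Vieille [15] treat stationary and exit distributions. Solan [14] treats discounted stochastic games, uniformly in the discount factor. A discount factor corresponds to a memoryless random horizon. These quantities are governed by rational functions of the rates with non-negative coefficients. A fixed horizon has no such representation, and Theorem 3.3 shows that the $O(n\delta)$ bound is then false. As far as we know, Theorem 3.1 is the first fixed-horizon bound that is polynomial in $n$ and independent of the rates and the horizon, even for homogeneous perturbations.

Several ingredients have earlier relatives.

- Proposition 5.2 is a localised form of the idea of Dmitriev and Dynkin [6] that a polygon with few vertices cannot rotate without shrinking.
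- Describing time scales by dominant minors, or spanning forests, goes back to Wentzell [19]. Avena and Gaudillière [2] study a randomised version.
- The pathwise estimate in Proposition 4.2 is a Tanaka-type inequality. Braverman, Rao, Raz and Yehudayoff [3] bound a similar total variation for regular branching programs.
- The trap in Theorem 3.3 uses the kind of amplification found in the finite-memory tests of Hellman and Cover [10]. The ring is an Erlang clock, which is the least variable clock with a given number of states [1].
- Example 3.1 adapts the tribes construction, which is familiar from the coin problem for branching programs [4].

## 8 Conclusions & Future Work

A finite homogeneous continuous-time Markov chain is well-conditioned with respect to relative errors in its rates, at all horizons at once. This remains true if the errors depend on time and history. The worst-case condition number lies between constant multiples of $n^{3/2}$ and $n^{3/2}\log n$.

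We have not closed this logarithmic gap, and we expect that the lower bound is the correct one. A second question concerns wide sets of rate matrices. Theorem 3.1 shows that $\underline{\mathbb E}^{\mathrm{WHM}}_{\mathcal Q}$ is stable under small relative enlargements of an arbitrary $\mathcal Q$. We have not proved the same for $\underline{\mathbb E}^{\mathrm W}_{\mathcal Q}$. Our method would require an analogue of Theorem 5.3 for the non-linear operators $L_\tau$.

## A Proofs for the Results in Section 3

Throughout the appendices we use Dynkin's formula, optional stopping and Doob's inequalities in their standard forms [9]. Appendices B and C do not depend on this one.

**Proof of Theorem 3.1.** Take $\nu=kn$ in Theorem 5.3. Then
$$\sqrt{kN}+k\beta=O\bigl(\sqrt{kn}\log(kn)\bigr),$$
so Proposition 4.2 gives the bound for ordinary processes. By Lemma 4.1, applied to $f$ and $-f$, the bound holds for the lower and upper expectation. Hence it holds for every $P$.

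If the eigenvalues of $Q$ are real, the derivative of $\tau\mapsto[e^{\tau Q}g](z)$ is an exponential polynomial of order at most $n$ with real exponents. By repeated use of Rolle's theorem, it vanishes identically or has at most $n-1$ real zeros. So $Q$ is $(n,0)$-regular, and Proposition 4.2 gives the constant $64$. ∎

**Proof of Corollary 3.2.** Apply Theorem 3.1 with $k=1$ and all $\delta_x=\delta$. As nominal matrix, take the one with off-diagonal entries $\inf_{Q'\in\mathcal Q}Q'(x,y)$. ∎

**Proof of Theorem 3.3.** We may add isolated states freely. For $n<2\cdot400^2$, compare a single transition of rate $1$ with one of rate $1+\delta$ at time $1$. The difference is $e^{-1}(1-e^{-\delta})$, which suffices if $c$ is small enough.

Otherwise, let $r$ be the largest multiple of $400$ with $2r\leq n$. Then $r\geq n/4$ and $\sqrt r\geq400$.

*The chain.* Take ring states $1,\dots,r$ and trap states $p_1,\dots,p_r$. Fix a small $a>0$ and let $\kappa:=a^{-r}/\sqrt r$. For $\theta\geq0$, the matrix $Q_\theta$ has these transitions:

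- each step of $1\to2\to\dots\to r\to p_1$, at rate $1$;
- each step of $p_1\to p_2\to\dots\to p_r\to1$, at rate $\kappa ae^\theta$;
- $p_j\to p_1$ for $j\geq2$, at rate $\kappa$.

During one passage through the trap, the total time spent in $p_1$ is exponential with rate
$$\kappa ae^\theta\Bigl(\frac{ae^\theta}{1+ae^\theta}\Bigr)^{r-1}.$$
The expected time in the other trap states is at most $rae^\theta$ times the expected time in $p_1$. As $a\to0$, the passage time therefore converges in distribution to an exponential variable with mean $\mu_\theta:=\sqrt r\,e^{-r\theta}$.

Define $\theta^*$ by $\mu_{\theta^*}=\sqrt r-200$. Since $200/\sqrt r\leq1/2$, we have $\theta^*\leq400r^{-3/2}$.

*Separating $Q_0$ from $Q_{\theta^*}$.* Start in state $1$, and put $\ell:=r/400$ and $t:=\ell(r+\sqrt r)+r/4$. For $0\leq j\leq r$, let $S_j$ be the time needed for $\ell$ full laps and $j$ further ring steps. In the limit $a\to0$, it has a continuous distribution with mean $\ell(r+\mu_\theta)+j$ and variance
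$$\ell(r+\mu_\theta^2)+j\leq3\ell r.$$
By Chebyshev's inequality, it deviates from its mean by $r/4$ or more with probability at most $48\ell/r=0.12$.

For $\theta=0$, the time $t$ lies midway between the means of $S_0$ and $S_{r/2}$. So $X_t\in\{1,\dots,r/2\}$ with probability at least $0.76$.

For $\theta=\theta^*$, all means decrease by $200\ell=r/2$. Now $t$ lies midway between the means of $S_{r/2}$ and $S_r$. So $X_t\in\{r/2+1,\dots,r\}$ with probability at least $0.76$.

Hence, for small enough $a$, the probabilities of $X_t\in\{1,\dots,r/2\}$ under $Q_0$ and $Q_{\theta^*}$ differ by at least $1/2$.

*Small perturbations.* Divide $[0,\theta^*]$ into
$$h:=\lceil\theta^*/\log(1+\delta)\rceil\leq1+800r^{-3/2}/\delta$$
equal steps. Over at least one step, the probability changes by $1/(2h)$ or more. The matrices at the ends of that step are the required $Q$ and $Q'$. ∎

## B Proofs for the Results in Section 4

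**Proof of Lemma 4.1.** Fix $\tau>0$ and $g\colon\mathcal X\to\mathbb R$. Since $\mathcal Q$ is compact and has separately specified rows, we can successively choose $Q_m,\dots,Q_1\in\mathcal Q$ with
$$\bigl(I+\tfrac\tau m\underline Q\bigr)^mg=\bigl(I+\tfrac\tau mQ_1\bigr)\cdots\bigl(I+\tfrac\tau mQ_m\bigr)g.$$
For large $m$, each factor is a transition matrix. It differs from $e^{\tau Q_i/m}$ by at most a fixed multiple of $m^{-2}$. By (1), $L_\tau g$ is therefore a limit of expectations under Markov chains with piecewise constant rates in $\mathcal Q$.

Make such a choice for each operator in (2) and each value of the earlier arguments. On $[t_{j-1},t_j]$, run the chain that was chosen for the observed values of $X_{t_0},\dots,X_{t_{j-1}}$. This gives an ordinary process. Conditional expectations do not increase the maximum norm, so its error is at most the sum of the $k$ approximation errors. ∎

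**Proof of Proposition 4.2.** We may assume that $0\leq f\leq1$ and $\|f\|_{\mathrm v}=1$. Let $\Lambda:=\sqrt{kN}+k\beta\geq1$. We may also assume that $64\Lambda\|\boldsymbol\delta\|_1\leq1$, since the claim is trivial otherwise. In particular, every $\delta_z\leq1/2$.

*The nominal forecast.* Let $g_k:=f$ and
$$g_{j-1}(x_0,\dots,x_{j-1}):=\bigl[e^{(t_j-t_{j-1})Q}g_j(x_0,\dots,x_{j-1},\cdot)\bigr](x_{j-1}).$$
For $t_{j-1}\leq s<t_j$, put
$$F_s:=e^{(t_j-s)Q}g_j(X_{t_0},\dots,X_{t_{j-1}},\cdot),\qquad Y_s:=F_s(X_s),$$
and let $Y_{t_k}:=f(X_u)$. Then $0\leq Y\leq1$ and $Y_0=\mathbb E_Q[f(X_u)\mid X_0=x]$. Almost surely, $Y$ is piecewise smooth, has finitely many jumps, and is continuous at each $t_j$.

Since $\dot F_s=-QF_s$, we have $Y=Y_0+M+D$, where $M$ is a square-integrable martingale with $M_0=0$ and
$$D_t=\int_0^t\sum_{y\neq X_s}(Q_s-Q)(X_s,y)\bigl(F_s(y)-F_s(X_s)\bigr)\,ds.$$
Define the finite numbers
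$$V_z:=\mathbb E\int_0^{t_k}\mathbb I_{\{X_s=z\}}\sum_{y\neq z}Q(z,y)\,|F_s(y)-F_s(z)|\,ds,\qquad U:=\sum_z\delta_zV_z.$$
The expected total variation of $D$ is at most $U$. It therefore suffices to prove that $U\leq64\Lambda\|\boldsymbol\delta\|_1$.

Taking expectations in $Y_{t_k}^2-Y_0^2=2\int Y_{s-}\,dY_s+\sum(\Delta Y_s)^2$ gives
$$\mathbb E M_{t_k}^2=\mathbb E\sum(\Delta Y_s)^2\leq1+2U\leq(1+U)^2. \tag{3}$$

*A pathwise estimate.* Fix $z$ and an interval $I=(a,b]\subseteq(t_{j-1},t_j]$. Let $\phi(s):=F_s(z)$, extended continuously to $t_j$. We use three quantities:

- $\beta_I$, the backtracking of $\phi$ on $I$;
- $\rho_I:=\sup_{s\in I}|Y_s-Y_a|$;
- $J_z(I)$, the sum of $|\Delta Y_s|$ over the jumps out of $z$ during $I$.

Put $W_s:=Y_s-\phi(s)$ and $W^0_s:=Y_a-\phi(s)$, and let $\operatorname{sgn}0:=0$. At every jump,
$$|W_s|-|W_{s-}|\geq\operatorname{sgn}(W_{s-})\Delta Y_s.$$
At a jump out of $z$ we have $W_{s-}=0$, so the surplus in this inequality is $|\Delta Y_s|$. Using the chain rule between jumps, we get
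$$|W_b|-|W_a|\geq\int_I\operatorname{sgn}(W_{s-})\,dY_s-\int_I\operatorname{sgn}(W_s)\dot\phi\,ds+J_z(I).$$
We also have
$$|W^0_b|-|W_a|=-\int_I\operatorname{sgn}(W^0_s)\dot\phi\,ds.$$
Now $|W_b|-|W_b^0|\leq\rho_I$, and the signs of $W_s$ and $W^0_s$ can differ only if $|\phi(s)-Y_a|\leq\rho_I$. Subtracting the two displays yields
$$J_z(I)\leq\rho_I-\int_I\operatorname{sgn}(W_{s-})\,dY_s+2\int_I\mathbb I_{\{|\phi-Y_a|\leq\rho_I\}}|\dot\phi|\,ds.$$
With $\dot\phi$ in place of $|\dot\phi|$, the last integral has absolute value at most $2\rho_I$, by a change of variables. Since $|\dot\phi|=\dot\phi+2(\dot\phi)^-=-\dot\phi+2(\dot\phi)^+$, the integral itself is at most $2\rho_I+2\beta_I$. Hence
$$J_z(I)\leq5\rho_I+4\beta_I-\int_I\operatorname{sgn}(W_{s-})\,dY_s. \tag{4}$$

*Summing over intervals.* By regularity, each $(t_{j-1},t_j]$ splits into $N$ intervals, possibly empty, with total backtracking at most $\beta$. Their endpoints are functions of $X_{t_0},\dots,X_{t_{j-1}}$, so they are stopping times.

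Apply Doob's $L^2$ inequality on each of these $kN$ intervals. Cauchy–Schwarz, orthogonality of martingale increments and (3) then give
$$\mathbb E\sum_I\rho_I\leq2\sqrt{kN}\,(1+U)+U.$$
The expected sum of the integral terms in (4) has absolute value at most $U$, because their martingale part has mean zero. The actual rates are at least half the nominal ones, so $\mathbb E\sum_IJ_z(I)\geq V_z/2$. Therefore
$$V_z\leq20\sqrt{kN}(1+U)+12U+8k\beta\leq32\Lambda(1+U).$$
Multiplying by $\delta_z$ and summing gives $U\leq32\Lambda\|\boldsymbol\delta\|_1(1+U)$. Since $32\Lambda\|\boldsymbol\delta\|_1\leq1/2$, we conclude that $U\leq64\Lambda\|\boldsymbol\delta\|_1$. ∎

## C Proofs for the Results in Section 5

In this appendix, $X$ is the nominal homogeneous chain.

**Proof of Lemma 5.1.** Maximality implies $w(B)>0$. Let $G$ be the inverse of the restriction of $-Q$ to $\mathcal X\setminus B$. Then $G(x,y)$ is the expected time spent in $y$ before $B$ is hit, starting from $x$. By the strong Markov property, Cramer's rule and maximality,
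$$G(x,y)\leq G(y,y)=\frac{w(B\cup\{y\})}{w(B)}\leq\frac1\sigma.$$
Summing over $y$ proves the first part.

Outside $B$ we have $H_a(x)=\sum_{y\notin B}G(x,y)Q(y,a)$. All claims in the second part are immediate, except for the final inequality. For that, the Schur complement formula and maximality give
$$-[QH_a](a)=-Q(a,a)-\sum_{x,y\notin B}Q(a,x)G(x,y)Q(y,a)=\frac{w(B\setminus\{a\})}{w(B)}\leq\sigma.\qquad∎$$

**Proof of Proposition 5.2.** Rescaling $Q$ rescales its characteristic rates by the same factor. Together with complex conjugation, this lets us assume that $\omega=1$. Write $m:=m(1)\leq n-1$.

Take a complex function $h$ with $\|h\|=1$. After multiplication by a unit scalar, $h(x)=1$ for some $x$. Put $g:=(iI-Q)h$ and $\eta:=\|g\|$. It suffices to show that $\eta\geq10^{-4}/(m+1)$, so we may assume that $\eta\leq10^{-4}$.

Let $B^-:=B_{1/A}$ and $B^+:=B_{An^3}$. Then $|B^+|-|B^-|\leq m$.

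*Few states of $B^+$ are visited.* Let $H_a$, $a\in B^-$, be the functions of Lemma 5.1 for $B^-$. By that lemma, $Q(1-H_a)\leq1/A$ everywhere. So $1-H_a(X_t)-t/A$ is a supermartingale.

Start it in $a$ and stop it on hitting $B^+$, which takes expected time at most $1$. This shows that some $a^*\in B^+$ has $H_a(a^*)\geq1-1/A$. Since $\sum_aH_a=1$, the states $a^*$ are distinct, and $1-H_a\geq1/2$ at every starred state other than $a^*$.

By optional stopping again, the chain started in $a^*$ reaches another starred state within time $4$ with probability at most $2(1/A+4/A)=10/A$. At most $m$ states of $B^+$ are not starred. By the strong Markov property, the following event therefore has probability at least $1-10/A$, from any initial state:

(a) the chain visits at most $m+1$ different states of $B^+$ during $[0,4]$.

*A rotating martingale.* Start the chain in $x$. By Dynkin's formula,
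$$Z_t:=e^{-it}h(X_t)+\int_0^te^{-is}g(X_s)\,ds$$
is a martingale, with $Z_0=1$ and $|Z_t|\leq1+\eta t$. Hence
$$\mathbb E|Z_4-1|^2=\mathbb E|Z_4|^2-1\leq9\eta. \tag{5}$$
By Doob's inequality, the following event has probability at least $1-900\eta\geq0.91$:

(b) $|Z_t-1|\leq1/10$ for all $t\leq4$.

Let $J:=100n$. For $0\leq j\leq J$, let $T_j$ be the first time at or after $j\pi/J$ at which the chain is in $B^+$. By Lemma 5.1 and Markov's inequality, the following event has probability at least $1-J(J+1)/(An^2)\geq0.98$:

(c) $T_j\leq(j\pi+1)/J$ for all $j$.

*Half a turn requires large increments.* All three events hold with probability at least $1/2$. Suppose that they do, and put $y_j:=h(X_{T_j})$.

Then $T_J\leq4$ and $|e^{-iT_j}y_j-1|\leq0.11$ for all $j$. So $|y_0-1|\leq0.12$ and $|y_J+1|\leq0.12$, which gives $|y_J-y_0|\geq3/2$. Moreover,
$$|y_{j+1}-y_j|\leq|Z_{T_{j+1}}-Z_{T_j}|+(1+\eta)(T_{j+1}-T_j)\leq|Z_{T_{j+1}}-Z_{T_j}|+\frac1{10n}.$$

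Erase the loops from the sequence $X_{T_0},\dots,X_{T_J}$. By (a), at most $m$ of its steps remain, and they lead from $X_{T_0}$ to $X_{T_J}$. The sum of $|Z_{T_{j+1}}-Z_{T_j}|$ over these steps is at least $3/2-m/(10n)\geq1$. By Cauchy–Schwarz,
$$\sum_{j<J}|Z_{T_{j+1}}-Z_{T_j}|^2\geq\frac1{m+1}.$$

On the other hand, orthogonality of martingale increments and (5) give
$$\mathbb E\sum_{j<J}|Z_{T_{j+1}\wedge4}-Z_{T_j\wedge4}|^2\leq9\eta.$$
Hence $\eta\geq1/(18(m+1))$. ∎

**Proof of Theorem 5.3.** Fix $g\colon\mathcal X\to[0,1]$ and $z\in\mathcal X$. Write $g_\tau:=e^{\tau Q}g$ and $\phi(\tau):=g_\tau(z)$, and let $K:=10^4n$.

*A contour formula.* Let $\omega\neq0$ and $10^4(m(\omega)+1)\leq K'\leq K$. Proposition 5.2 and a Neumann series around $i\omega$ show that $R(s)$ exists and
$$\|sR(s)\|\leq4K\quad\text{if }\operatorname{Im}s=\omega\text{ and }|\operatorname{Re}s|\leq\frac{|\omega|}{2K'}. \tag{6}$$
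The choice $K'=K$ is always allowed.

The rational function $sR(s)$ has no pole at $0$, since it is a transition matrix for $s>0$. All eigenvalues of $Q$ have non-positive real part. So all poles of $sR(s)$ lie to the left of the upward oriented contour
$$\Gamma^*:=\{i\omega-|\omega|/(2K):\omega\in\mathbb R\}.$$
For $\tau>0$, Cauchy's formula gives
$$Qe^{\tau Q}=\frac1{2\pi i}\int_{\Gamma^*}e^{s\tau}sR(s)\,ds,\qquad\text{and hence}\qquad\|Qe^{\tau Q}\|=O(n^2/\tau). \tag{7}$$

*Active blocks.* For $T\in\{2^j:j\in\mathbb Z\}$, let $m_T$ be the number of characteristic rates $\sigma$ with
$$\nu^{-50}\leq\sigma T\leq\nu^{50}.$$
Call the block $[T,2T)$ *active* if $m_T\geq1$. Each characteristic rate is counted in a run of $O(\log\nu)$ consecutive blocks. Hence
$$\sum_Tm_T=O(n\log\nu), \tag{8}$$
and the inactive blocks form at most $n$ maximal intervals, which we call *gaps*.

*The variation on a gap is negligible.* Fix a gap $I$. Each characteristic rate $\sigma$ satisfies $\sigma T>\nu^{50}$ for all blocks in $I$, or $\sigma T<\nu^{-50}$ for all of them. Let $\sigma_+$ be the smallest rate of the first kind, or $\infty$ if there is none. Let $\sigma_-$ be the largest rate of the second kind, or $0$ if there is none. Then
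$$I\subseteq[\nu^{50}/\sigma_+,\ 2\nu^{-50}/\sigma_-].$$

The set $B_\sigma$ equals a fixed set $B$ for all $\sigma\in(\sigma_-,\sigma_+)$. Letting $\sigma$ tend to either endpoint, we see that the first part of Lemma 5.1 holds for $B$ with $\sigma_+$, and the second with $\sigma_-$.

For $\tau\in I$, let $h:=\sum_{a\in B}g_{\tau/2}(a)H_a$. The second part of the lemma gives $\|Qh\|\leq\sigma_-$. Dynkin's formula at the hitting time of $B$, together with (7), gives
$$\|g_{\tau/2}-h\|\leq\frac n{\sigma_+}\|Qg_{\tau/2}\|=O\Bigl(\frac{n^3}{\sigma_+\tau}\Bigr).$$
Since $Qg_\tau=Qe^{\tau Q/2}(g_{\tau/2}-h)+e^{\tau Q/2}Qh$, another use of (7) yields
$$|\dot\phi(\tau)|\leq O\Bigl(\frac{n^5}{\sigma_+\tau^2}\Bigr)+\sigma_-.$$
The first term is absent if $\sigma_+=\infty$, and the second if $\sigma_-=0$. Thus $\int_I|\dot\phi|=O(n^5\nu^{-50})$. Taking each gap as one interval of the partition costs total backtracking $O(1/\nu)$.

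*On an active block the derivative is almost a polynomial.* Fix an active block, and put
$$\ell:=5\log\nu,\qquad K_T:=10^4(m_T+1),\qquad\Omega_0:=\frac{2K_T\ell}T,\qquad\Omega_1:=\frac{2K\ell}T.$$
For $\Omega_0\leq\omega\leq\Omega_1$, we have
$$\omega T/A\geq\nu^{-50}\qquad\text{and}\qquad An^3\omega T\leq10^{11}n^4\log\nu\leq\nu^{50},$$
because $\nu\geq n\geq2$. So $m(\omega)\leq m_T$. We may therefore use (6) with $K'=K_T$ whenever $\Omega_0\leq|\operatorname{Im}s|\leq\Omega_1$ and $-\ell/T\leq\operatorname{Re}s\leq0$.

Replace $\Gamma^*$ by a contour $\Gamma$ that is symmetric about the real axis. Its upper half consists of the segments
$$0\ \to\ i\Omega_0\ \to\ i\Omega_0-\ell/T\ \to\ i\Omega_1-\ell/T,$$
after which it continues along $\Gamma^*$. The bound (6) holds on and between the two contours: use $K'=K_T$ where $\Omega_0\leq|\operatorname{Im}s|\leq\Omega_1$, and $K'=K$ elsewhere. So (7) remains valid with $\Gamma$.

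Let $\Gamma_0$ consist of the first two segments and their reflections. On $\Gamma\setminus\Gamma_0$ we have $\operatorname{Re}s\leq-\ell/T$. For $\tau\in[T,2T]$, this part of the integral is therefore
$$O\bigl(K(\Omega_1+K/T)e^{-\ell}\bigr)=O(n^2\ell e^{-\ell}/T).$$

The part $\Gamma_0$ has length at most $4\Omega_0$. On it, $\operatorname{Re}s\leq0$ and $|s\tau|\leq8K_T\ell$. Let $d_T:=\lceil8e^2K_T\ell\rceil$. The Taylor polynomial of $e^{s\tau}$ of degree $d_T-1$ has error at most
$$|s\tau|^{d_T}/d_T!\leq e^{-d_T}\leq e^{-\ell}.$$
Substitute it in the integral over $\Gamma_0$, apply the result to $g$, evaluate at $z$, and take real parts. This gives a real polynomial $p_T$ of degree less than $d_T$ with
$$\int_T^{2T}|\dot\phi-p_T|=O(n^2\ell e^{-\ell})=O(\nu^{-3}\log\nu).$$

Split the block into at most $d_T=O(m_T\log\nu)$ intervals on which $p_T$ does not change sign. The total backtracking of $\phi$ on these intervals is at most the displayed integral.

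*Conclusion.* By (8), the active blocks contribute $O(n\log^2\nu)$ intervals, with total backtracking $O(n\nu^{-3}\log^2\nu)=O(1/\nu)$. Adding the gaps completes the proof. ∎

## D Proof for the Result in Section 6

**Proof of Corollary 6.1.** Take $C\geq1$ in Theorem 3.1, and let
$$\rho:=\frac{\epsilon}{2dt},\qquad\delta:=\frac{\epsilon}{2Cd\sqrt n\log n}.$$
For each uncertain entry, take as grid values the lower endpoint of its interval and all numbers $\rho(1+\delta)^j$, $j\geq0$, that lie in the interval. This gives the stated number of values.

Let $Q'\in\mathcal Q$. First replace each uncertain entry that is at most $\rho$ by the lower endpoint of its interval, and call the result $Q''$. By the identity
$$e^{tQ'}-e^{tQ''}=\int_0^te^{sQ'}(Q'-Q'')e^{(t-s)Q''}\,ds,$$
this changes the expectation of $f$ by at most $d\rho t=\epsilon/2$.

Next round each remaining uncertain entry down to the grid, and call the result $Q\in\mathcal G$. Then $Q''\in\mathcal Q(Q,\boldsymbol\delta)$ for some $\boldsymbol\delta$ with $\|\boldsymbol\delta\|_1\leq d\delta$. By Theorem 3.1, this changes the expectation by at most $\epsilon/2$ as well.

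The result follows because $\underline{\mathbb E}^{\mathrm{WHM}}_{\mathcal Q}[f(X_t)\mid X_0=x]=\inf_{Q'\in\mathcal Q}[e^{tQ'}f](x)$; see [11, Section 6.3]. ∎
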